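\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sums of Cantor measures with Fourier frames and Riesz bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a sum of self-similar Cantor measures of different dimensions on the line can have a Fourier frame, and even a Riesz basis of exponentials, which answers a question of Lev. For two frame spectral Cantor measures of different dimensions, with integer bases and digits, we decide exactly when the sum is frame spectral. A finite sum of distinct Cantor measures with digits $\{0,1\}$ has a frame, or equivalently a Riesz basis, if and only if all the bases are even and none is a power of another.
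\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sigma$ be a finite Borel measure on $\R$ with compact support, and write $e_\lambda(x)=e^{2\pi i\lambda x}$. A system $E(\Lambda)=\{e_\lambda\}_{\lambda\in\Lambda}$ is a {\it Fourier frame} for $L^2(\sigma)$ if there are constants $0<A\le B<\infty$ with
$$
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle|^2\le B\|f\|^2,\qquad f\in L^2(\sigma).
$$
In this case $\sigma$ is called {\it frame spectral}. The system is a {\it Riesz basis} if $x\mapsto\sum x_\lambda e_\lambda$ is an isomorphism of $\ell^2(\Lambda)$ onto $L^2(\sigma)$. Every Riesz basis is a frame. If some $E(\Lambda)$ is an orthonormal basis, then $\sigma$ is called {\it spectral}.

\medskip

Jorgensen and Pedersen \cite{JP} found that the one-fourth Cantor measure is spectral, and their construction was extended to large classes of Cantor measures in \cite{St,LaW,DHL}. Lai and Wang \cite{LW} showed that the unitary matrices behind these constructions may be replaced by nearly unitary ones with summable errors, and that the result is still a frame. In the other direction, de Dios Pont, Liehr and Taylor \cite{DLT} recently proved that a two-digit Cantor measure with an odd base has no Fourier frame.

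\medskip

A general restriction is the law of pure type: a frame spectral measure is discrete, absolutely continuous or singular continuous, and never a mixture of these \cite{HLL}. It was expected that singular components of different dimensions cannot be mixed either (see \cite[Conjecture 5.2]{DL}). Lev \cite{Lev} disproved this in $\R^d$, $d\ge2$, by placing the components in complementary subspaces. Riesz bases for such measures were studied in \cite{LLP}. There is no room for this construction on the line, and Lev asked the following question \cite[Section 5.1]{Lev}.

\medskip

{\bf (Q):} Are there two self-similar Cantor measures on $\R$, of different dimensions, whose sum has a Fourier frame?

\medskip

The closest earlier result known to us is negative. Fu and Lai \cite{FL} showed that, under a packing condition, there is no frame when one summand is a convolution factor of the other. This rules out the sum of the one-fourth and one-sixteenth Cantor measures. In this paper we answer {\bf (Q)} in the affirmative. We also identify the only obstruction for integer bases and digits, and we construct Riesz bases.

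\medskip

Let $N$ be an integer and let $D\subset\Z$ have $M$ elements, where $2\le M<N$. Assume that the maps $x\mapsto(x+d)/N$, $d\in D$, satisfy the open set condition. This holds if the digits are distinct modulo $N$. Let $\mu_{N,D}$ be the law of $\sum_{j\ge1}d_jN^{-j}$, where the $d_j$ are independent and uniform on $D$. By a {\it Cantor measure with base $N$} we mean an image $\mu$ of some $\mu_{N,D}$ under a map $x\mapsto ax+t$, $a\ne0$. Its dimension is $\dim\mu=\log M/\log N$. We call $\mu$ {\it Hadamard} if there is $L\subset\Z$ with $\#L=M$ such that
\begin{equation}\label{had}
M^{-1/2}\big[e^{2\pi i dl/N}\big]_{l\in L,\,d\in D}\quad\text{is unitary.}
\end{equation}
Hadamard Cantor measures are spectral \cite{LaW}.

Every power of a base is again a base. So two Cantor measures either have a common base, or have {\it independent} bases $N,N'$, meaning that $\log N/\log N'$ is irrational. With $\wh\mu(\xi)=\int e^{-2\pi i\xi x}d\mu(x)$, self-similarity gives $|\wh\mu(N\xi)|\le|\wh\mu(\xi)|$. Hence the limit
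$$
c_\mu(\xi)=\lim_{n\to\infty}|\wh\mu(N^n\xi)|
$$
exists, and it does not change when $N$ is replaced by a power.

Cantor measures of different dimensions are mutually singular. A frame for their sum is therefore a frame for each of them. Our first theorem says exactly what else is needed.

\begin{theorem}\label{thA}
Let $\mu$ and $\nu$ be frame spectral Cantor measures with $\dim\mu<\dim\nu$.

(a) If the bases are independent, then $\mu+\nu$ is frame spectral.

(b) If there is a common base, then $\mu+\nu$ is frame spectral if and only if $c_\nu(\xi)>c_\mu(\xi)$ for some $\xi\in\R$.
\end{theorem}

The frames in this theorem are highly redundant. To remove the redundancy we build the frequencies level by level, ask each level to be only approximately right, and keep the errors summable, a scheme which resembles that of \cite{LW}. A frequency chosen for one summand now also acts on the other summands, and this action is not small. The following definition makes room for it.

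\begin{Def}\label{tower}
Let $C,\theta>0$. An {\it almost-Riesz tower} for $\sigma$ consists of an orthogonal decomposition $L^2(\sigma)=\bigoplus_n V_n$ into finite-dimensional spaces, subspaces $W_n\subset V_n$, disjoint finite sets $\Lambda_n\subset\R$, and splittings
$$
e_\lambda=a_\lambda+u_\lambda+z_\lambda,\qquad\lambda\in\Lambda=\textstyle\bigcup_n\Lambda_n,
$$
with the following properties.
\begin{enumerate}
\item The map $A_nx=\sum_{\lambda\in\Lambda_n}x_\lambda a_\lambda$ is an isomorphism of $\C^{\Lambda_n}$ onto $V_n$ with $\|A_n\|,\|A_n^{-1}\|\le C$, and $\|A_n^{-1}w\|\le\theta\|w\|$ for $w\in W_n$.
\item All $u_\lambda$ lie in $W=\bigoplus_nW_n$, and $\|\sum x_\lambda u_\lambda\|\le(2\theta)^{-1}\|x\|$ for $x\in\ell^2(\Lambda)$.
\item $\sum_{\lambda\in\Lambda}\|z_\lambda\|^2<(2C)^{-2}$.
\end{enumerate}
\end{Def}

Here $a_\lambda$ is the action of $\lambda$ on its own summand, $u_\lambda$ is its action on the others, and $z_\lambda$ is the error. The vectors $u_\lambda$ are harmless because later levels reproduce them with small coefficients.

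\begin{theorem}\label{thB}
(a) For every almost-Riesz tower, $E(\Lambda)$ is a Riesz basis for $L^2(\sigma)$.

(b) Let $\mu_1,\dots,\mu_r$, $r\ge2$, be Hadamard Cantor measures. Suppose that for each ordered pair $i\ne j$, either the bases are independent, or
\begin{equation}\label{sep}
c_{\mu_i}(\xi)>0=c_{\mu_j}(\xi)\quad\text{for some }\xi\in\R.
\end{equation}
Then $\mu_1+\dots+\mu_r$ has an almost-Riesz tower, and hence a Riesz basis of exponentials.
\end{theorem}

Together with \cite{DLT}, these theorems settle the problem for the classical measures $\rho_b=\mu_{b,\{0,1\}}$, which have dimension $\log2/\log b$.

\begin{theorem}\label{thC}
Let $3\le b_1<\dots<b_r$ be integers, $r\ge2$, and let $\sigma=\sum_i p_i\,\delta_{t_i}*\rho_{b_i}$, where $p_i>0$ and $t_i\in\R$. The following are equivalent.
\begin{enumerate}
\item $\sigma$ has a Fourier frame.
\item $\sigma$ has a Riesz basis of exponentials.
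\item All $b_i$ are even, and none of them is an integer power of another.
\end{enumerate}
In particular, $\rho_4+\rho_6$ and $\rho_4+\rho_8$ have Riesz bases of exponentials.
\end{theorem}

Besides the towers of \cite{St,LW}, we use several known ideas. Lev \cite{Lev} proposed to look for systems with a large lower frame bound on one summand and a fixed Bessel bound on the other. Moving the points of a spectrum by multiples of high powers of the base is how sparse spectra are built in \cite{DaHL,AL}. Weak limits of exponentials belong to the theory of generalized characters \cite{HMP}. The recovery of a vector by averaging many perturbed copies of it is modelled on the frames of translates in \cite{FOSZ}.

\medskip

Section 2 provides sequences of frequencies which distinguish one Cantor measure from another. Section 3 turns them into frames. Section 4 treats the obstruction and completes the proof of Theorem \ref{thA}. Theorems \ref{thB} and \ref{thC} are proved in Section 5. The appendix shows that Riesz bases cannot in general be improved to orthonormal bases.

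\section{Existence of separating sequences}

Let $\mu$ be a Cantor measure with base $N$, $M$ digits, support $K$ and dimension $s$. We use the following standard consequences of the open set condition \cite{H}. The measure $\mu$ is a constant multiple of the Hausdorff measure $\mathcal H^s|_K$, and $\mu([x-h,x+h])\asymp h^s$ for $x\in K$ and $0<h\le1$. For each $n$, the set $K$ is a union of $M^n$ pieces $K_w=x_w+N^{-n}K$, which overlap in null sets. The restriction of $\mu$ to $K_w$ is $M^{-n}$ times the corresponding image of $\mu$.

For $f\in L^2(\mu)$, let $f_w(x)=f(N^n(x-x_w))$ on $K_w$ and $f_w=0$ elsewhere. Then
\begin{equation}\label{cyl}
\|f_w\|^2=M^{-n}\|f\|^2,\qquad \langle f_w,e_\xi\rangle=M^{-n}e^{-2\pi i\xi x_w}\,\wh{f\mu}(\xi/N^n).
\end{equation}
Let $\mathbb E_n$ be the orthogonal projection onto the functions which are constant on each $K_w$. These projections have finite rank and increase to the identity. By \eqref{cyl} with $f=1$,
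\begin{equation}\label{En}
\|\mathbb E_ne_\xi\|=|\wh\mu(\xi/N^n)|.
\end{equation}

Part (b) of the next lemma is an elementary relative of results of Senge and Straus \cite{SS}.

\begin{Lem}\label{weak}
(a) For every $\xi\in\R$, we have $e_{N^n\xi}-\wh\mu(-N^n\xi)\to0$ weakly in $L^2(\mu)$.

(b) Let $N'\ge2$ be independent of $N$, and let $\xi>0$. Then $e_{(N')^n\xi}\to0$ weakly in $L^2(\mu)$ along a subsequence.
\end{Lem}

\begin{proof}
(a) The constant $\wh\mu(-N^n\xi)$ is $\mathbb E_0e_{N^n\xi}$. For fixed $m$, \eqref{En} gives
$$
\|(\mathbb E_m-\mathbb E_0)e_{N^n\xi}\|^2=|\wh\mu(N^{n-m}\xi)|^2-|\wh\mu(N^n\xi)|^2\to0.
$$
The sequence is bounded and the step functions are dense, so (a) follows.

(b) Let $\epsilon>0$. Since $\mu$ has no atoms, Wiener's lemma gives an open interval $J\subset(0,\infty)$ on which $|\wh\mu|<\epsilon$. The numbers $n\log N'/\log N$ are dense modulo $1$. Hence there are arbitrarily large $n$ and $m$ with $(N')^n\xi\in N^mJ$. For these, $\|\mathbb E_me_{(N')^n\xi}\|<\epsilon$ by \eqref{En}. Now let $\epsilon\to0$ and $m\to\infty$.
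\end{proof}

For $\mu=\mu_{N,D}$ we have
\begin{equation}\label{mask}
\wh\mu(N\xi)=m_D(\xi)\wh\mu(\xi),\qquad m_D(\xi)=\frac1M\sum_{d\in D}e^{-2\pi id\xi}.
\end{equation}
We call $\mu_{N,D}$ {\it normalized} if $0\in D$ and $\gcd D=1$. Every Cantor measure is an affine image of a normalized one. Normalization preserves \eqref{had}: when the digits are divided by an integer, multiply $L$ by that integer.

\begin{Lem}\label{int}
Let $\mu=\mu_{N,D}$.

(a) For $k\in\Z$ we have $\wh\mu(Nk)=\wh\mu(k)$, and so $c_\mu(k)=|\wh\mu(k)|$. There is an integer $k>0$ with $0<|\wh\mu(k)|<1$.

(b) If $\mu$ is normalized and $c_\mu(\xi)>0$, then $N^n\xi\in\Z$ for all large $n$.
\end{Lem}

\begin{proof}
(a) The identity follows from \eqref{mask}. The image of $\mu$ on $\R/\Z$ is singular, so $\wh\mu(k)\neq0$ for some $k>0$. As $\mu$ has no atoms, $|\wh\mu(k)|<1$.

(b) By \eqref{mask}, $|m_D(N^n\xi)|\to1$. Since $|m_D|=1$ only on $\Z$, the distance from $N^n\xi$ to $\Z$ tends to $0$. While this distance is below $1/(2N)$, it is multiplied by $N$ at each step. So it is eventually $0$.
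\end{proof}

\begin{Lem}\label{prod}
Suppose that $e_{\xi_n}\to\chi$ and $e_{\xi'_n}\to\chi'$ weakly in $L^2(\sigma)$. Then $e_{\xi_n+\xi'_{m_n}}\to\chi\chi'$ weakly for suitable $m_n\ge n$.
\end{Lem}

\begin{proof}
Both limits are bounded by $1$ in modulus. For fixed $n$ we have $e_{\xi_n+\xi'_m}\to e_{\xi_n}\chi'$ weakly, and then $e_{\xi_n}\chi'\to\chi\chi'$ weakly. The weak topology is metrizable on bounded sets, so a diagonal choice works.
\end{proof}

Let $\mu=\mu_{N,D}$. We call a sequence of integers $(\xi_j)$ {\it adapted} to $\mu$ if every power of $N$ divides all but finitely many $\xi_j$, and $e_{\xi_j}$ converges weakly in $L^2(\mu)$ to a constant $\gamma\ne0$. The zero sequence is adapted.

\begin{Prop}\label{kill}
Let $\mu_1,\dots,\mu_r$ be as in Theorem \ref{thB}(b). Fix $i$, and choose the affine coordinate so that $\mu_i$ is normalized. Then there is a sequence $\xi_n\to\infty$, adapted to $\mu_i$, such that $e_{\xi_n}\to0$ weakly in $L^2(\mu_j)$ for every $j\ne i$. In particular, the measures are mutually singular.
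\end{Prop}

\begin{proof}
First consider a single $j\neq i$. If the bases are independent, take $k$ from Lemma \ref{int}(a) for $\mu_i$, and let $N$ be the base of $\mu_i$. By Lemma \ref{weak}, a subsequence of $N^nk$ works. Otherwise let $N$ be a common base, and take $\xi>0$ as in \eqref{sep}. By Lemmas \ref{int}(b) and \ref{weak}(a), a tail of the sequence $N^n\xi$ works.

Passing to subsequences, we may assume that each of these $r-1$ sequences of exponentials converges weakly in $L^2(\mu_1+\dots+\mu_r)$. Combine them by Lemma \ref{prod}. The divisibility condition is preserved. The product of the limits equals a nonzero constant $\mu_i$-almost everywhere, and it vanishes $\mu_j$-almost everywhere for all $j\ne i$.
\end{proof}

We close the section with the estimate that controls the errors.

\begin{Lem}\label{bessel}
Let $u_1,u_2,\dots$ be vectors in a Hilbert space with $\|u_k\|^2\le b$ and $|\langle u_k,u_l\rangle|\le2^{-k-l}$ for $k\ne l$. Then
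$$
\Big\|\sum x_ku_k\Big\|^2\le(b+1)\|x\|^2,\qquad\sum|\langle f,u_k\rangle|^2\le(b+1)\|f\|^2.
$$
\end{Lem}

\begin{proof}
The diagonal of the Gram matrix has norm at most $b$, and the rest has Frobenius norm at most $1$.
\end{proof}

If the $u_k$ are selected one at a time, each from a weakly null sequence, then the condition on the inner products is met by taking sufficiently late terms.

\section{Construction of Fourier frames}

\begin{Prop}\label{frame}
Let $\mu$ and $\nu$ be mutually singular frame spectral probability measures. Suppose that, along some sequence $\xi_n\to\infty$, the functions $e_{\xi_n}$ converge weakly to a constant $\alpha$ in $L^2(\mu)$ and to a constant $\beta$ in $L^2(\nu)$, with $|\alpha|>|\beta|$. Suppose that there is also such a sequence with $\mu$ and $\nu$ interchanged. Then $\mu+\nu$ is frame spectral.
\end{Prop}

\begin{proof}
Write $H=L^2(\mu+\nu)=L^2(\mu)\oplus L^2(\nu)$. Take Fourier frames for $\mu$ and for $\nu$ with common bounds $A,B$. The corresponding vectors $(e_\lambda,0)$ and $(0,e_{\lambda'})$ together form a frame $h_1,h_2,\dots$ for $H$ with the same bounds. Fix $Q>16/A$.

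Suppose that $h_k=(e_\lambda,0)$; the other case is symmetric. By Lemma \ref{prod}, every pair $(\alpha^m,\beta^m)$ is a weak limit of exponentials with frequencies tending to infinity. Choose $m$ so large that $(Q+1)|\beta/\alpha|^{2m}\le2^{-k}$, and put
$$
g_k=(\alpha^me_\lambda,\beta^me_\lambda),\qquad q_k=\lceil Q|\alpha|^{-2m}\rceil.
$$
Then $g_k$ is also a weak limit of exponentials with frequencies tending to infinity, and
\begin{equation}\label{gk}
\sqrt{q_k}\,g_k=a_kh_k+z_k,\qquad Q\le|a_k|^2\le Q+1,\qquad\|z_k\|^2\le2^{-k},
\end{equation}
where $a_k=\sqrt{q_k}\,\alpha^m$.

For each $k$ we now select $q_k$ frequencies $\lambda_{k,1},\dots,\lambda_{k,q_k}$ from a sequence whose exponentials converge weakly to $g_k$. The differences $u_{k,l}=e_{\lambda_{k,l}}-g_k$ satisfy $\|u_{k,l}\|^2\le8$. We select the frequencies one at a time, so that they are distinct and Lemma \ref{bessel} applies to the whole family $(u_{k,l})$. Let $\Lambda$ be the set of selected frequencies.

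For $f\in H$ we have $\sum|\langle f,u_{k,l}\rangle|^2\le9\|f\|^2$ and $\sum|\langle f,z_k\rangle|^2\le\|f\|^2$. Two applications of the triangle inequality in $\ell^2$ give
$$
\Big|\Big(\sum_{\lambda\in\Lambda}|\langle f,e_\lambda\rangle|^2\Big)^{1/2}-\Big(\sum_k|a_k|^2|\langle f,h_k\rangle|^2\Big)^{1/2}\Big|\le4\|f\|.
$$
By \eqref{gk}, $E(\Lambda)$ is a frame with bounds $(\sqrt{QA}-4)^2$ and $(\sqrt{(Q+1)B}+4)^2$.
\end{proof}

\begin{Rem}
The ratio of the frame bounds tends to $B/A$ as $Q\to\infty$. If $\mu$ and $\nu$ are spectral, the frame can therefore be made as close to tight as we wish.
\end{Rem}

\section{Sums without Fourier frames}

In this section we show that an inequality between $c_\nu$ and $c_\mu$ implies an inequality between Fourier transforms which can be tested against a frame.

\begin{Lem}\label{dom}
Let $\nu=\mu_{N,D}$, and let $\mu$ be a Cantor measure with base $N$. Suppose that $c_\nu\le c_\mu$ on $\R$. Then there are a smooth function $\psi\ge0$, positive at some point of the support of $\nu$, and a constant $C_0$ such that
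\begin{equation}\label{domeq}
|\wh{\psi\nu}(\xi)|^2\le C_0\int_\R\frac{|\wh\mu(\xi-t)|^2}{1+t^2}\,dt,\qquad\xi\in\R.
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{int}(a),
\begin{equation}\label{domint}
|\wh\nu(k)|=c_\nu(k)\le c_\mu(k)\le|\wh\mu(k)|,\qquad k\in\Z.
\end{equation}
We next recover a piece of $\nu$ from its periodization. Let $K$ be the support of $\nu$. Choose a point $x_0\in K+\Z$ which lies in the least possible number $m$ of the sets $K+j$, $j\in\Z$. By periodicity we may take $x_0\in K$. A small open interval $I$ around $x_0$ meets only these $m$ translates. By minimality, every point of $I\cap(K+\Z)$ lies in all of them. So each $(K+j)\cap I$ is either empty or equal to $K\cap I$. Since $\nu$ is a multiple of $\mathcal H^s|_K$, the measure $\sum_j\delta_j*\nu$ equals $m\nu$ on $I$.

Take $\psi\in C_c^\infty(I)$ with $\psi\ge0$ and $\psi(x_0)>0$. Expanding the periodization in its Fourier series, we obtain
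$$
m\,\wh{\psi\nu}(\xi)=\sum_{k\in\Z}\wh\nu(k)\wh\psi(\xi-k).
$$
Take $\phi\in C_c^\infty(\R)$ equal to $1$ on the support of $\mu$, so that $\wh\mu=\wh\phi*\wh\mu$. By \eqref{domint} and two applications of the Cauchy--Schwarz inequality, $|\wh{\psi\nu}(\xi)|^2$ is at most a constant times
$$
\int_\R|\wh\mu(\eta)|^2\sum_{k\in\Z}|\wh\psi(\xi-k)|\,|\wh\phi(k-\eta)|\,d\eta.
$$
The inner sum is $O\big((1+|\xi-\eta|^2)^{-1}\big)$, because $\wh\psi$ and $\wh\phi$ are Schwartz functions.
\end{proof}

\begin{Prop}\label{no}
Let $\mu$ and $\nu$ be Cantor measures with a common base $N$, and suppose that $c_\nu\le c_\mu$ on $\R$. Then $\dim\nu\ge\dim\mu$. If $\dim\nu>\dim\mu$, then $\mu+\nu$ has no Fourier frame.
\end{Prop}

\begin{proof}
The statement is unchanged when the same affine map is applied to both measures. So we may assume that Lemma \ref{dom} applies. Every finite positive measure $\tau$ satisfies
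\begin{equation}\label{energy}
\int|\wh\tau(\xi-t)|^2e^{-\pi\xi^2/R^2}d\xi=R\iint e^{2\pi it(x-y)}e^{-\pi R^2(x-y)^2}d\tau(x)\,d\tau(y).
\end{equation}
Let $R\to\infty$. For $\tau=\mu$, the right side is $O(R^{1-\dim\mu})$, uniformly in $t$. For $\tau=\psi\nu$ and $t=0$, it is at least a positive multiple of $R^{1-\dim\nu}$. Integrating \eqref{domeq} against the Gaussian, we conclude that $\dim\nu\ge\dim\mu$.

Now let $\dim\nu>\dim\mu$. The numbers of digits in base $N$ then satisfy $M_\nu>M_\mu$. Suppose that $E(\Lambda)$ is a frame for $L^2(\mu)\oplus L^2(\nu)$ with bounds $A,B$. Apply the lower bound to $\psi_w\in L^2(\nu)$ and the upper bound to $(e_t)_{w'}\in L^2(\mu)$, where $w$ and $w'$ label pieces of level $n$. By \eqref{cyl},
$$
\sum_{\lambda\in\Lambda}|\wh{\psi\nu}(\lambda/N^n)|^2\ge AM_\nu^n\|\psi\|^2_{L^2(\nu)},\qquad
\sum_{\lambda\in\Lambda}|\wh\mu(\lambda/N^n-t)|^2\le BM_\mu^n.
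$$
Summing \eqref{domeq} over $\xi\in N^{-n}\Lambda$ gives $AM_\nu^n\|\psi\|^2_{L^2(\nu)}\le\pi C_0BM_\mu^n$. This fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(a) Let $N$ be the base of $\mu$. By Lemma \ref{int}(a), there is $\xi>0$ with $c_\mu(\xi)>0$. By Lemma \ref{weak}, a subsequence of $e_{N^n\xi}$ converges weakly to a nonzero constant in $L^2(\mu)$ and to $0$ in $L^2(\nu)$. The same holds with the measures interchanged, so Proposition \ref{frame} applies.

(b) Necessity is the second part of Proposition \ref{no}. Conversely, suppose that $c_\nu(\xi)>c_\mu(\xi)$. The first part of Proposition \ref{no}, with the measures interchanged, shows that $c_\mu(\xi')>c_\nu(\xi')$ for some $\xi'$. Both functions are even and equal $1$ at the origin, so we may take $\xi,\xi'>0$. Let $N$ be a common base. By Lemma \ref{weak}(a), subsequences of $N^n\xi'$ and $N^n\xi$ satisfy the hypotheses of Proposition \ref{frame}.
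\end{proof}

\begin{Example}
The obstruction depends on the relative size of the two measures. We have $|\wh\rho_4|\le|\wh\rho_{16}|$, so $\rho_4+\rho_{16}$ has no frame, in agreement with \cite{FL}. Now rescale each measure so that its support has convex hull $[0,1]$. This gives $\nu=\mu_{4,\{0,3\}}$ and $\mu=\mu_{16,\{0,15\}}$, and
$$
c_\nu(1/3)=\prod_{j\ge1}\cos(\pi/4^j)>0.69,\qquad c_\mu(1/3)\le\cos(5\pi/16)<0.56.
$$
Hence $\mu+\nu$ has a Fourier frame.
\end{Example}

\section{Construction of Riesz bases}

We first construct one level of the tower for a single measure. Until the end of Proposition \ref{block}, $\mu=\mu_{N,D}$ is a normalized Hadamard Cantor measure. For a finite set $B\subset\Z$, we write $[B]$ for the span of $E(B)$ in $L^2(\mu)$. The orthogonal projection onto a subspace $V$ is denoted by $P_V$.

Let $\mu^{(n)}$ be the law of $\sum_{j\le n}d_jN^{-j}$. It is uniform on the $M^n$ points $x_w$. Its Fourier transform has period $N^n$, and
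\begin{equation}\label{fact}
\wh\mu(\xi)=\wh{\mu^{(n)}}(\xi)\,\wh\mu(\xi/N^n),\qquad\wh{\mu^{(n+m)}}(\xi)=\wh{\mu^{(n)}}(\xi)\,\wh{\mu^{(m)}}(\xi/N^n).
\end{equation}
Call $S\subset\Z$ a {\it full set of level $n$} if $E(S)$ is an orthonormal basis of $L^2(\mu^{(n)})$. This property depends only on the residues of the points modulo $N^n$, and it is invariant under integer translations. A subset of such a set is said to {\it have level $n$}. A set is {\it extendable} if it has level $n$ for some $n$. By \eqref{fact}, $E(B)$ is orthonormal in $L^2(\mu)$ whenever $B$ is extendable.

The set $L$ in \eqref{had} is full of level $1$. Suppose that $S$ is full of level $n$ and that each $S_b$, $b\in S$, is full of level $m$. Then $\bigcup_{b\in S}(b+N^nS_b)$ is full of level $n+m$: it has $M^{n+m}$ elements, and orthogonality follows from \eqref{fact}. Choosing sets $S_b$ which contain $0$, we see that a set of level $n$ has every higher level. It also follows that
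\begin{equation}\label{comp}
\begin{gathered}
\text{if $B$ has level $n$ and each $F_b$, $b\in B$, is extendable,}\\
\text{then }\textstyle\bigcup_{b\in B}(b+N^nF_b)\text{ is extendable.}
\end{gathered}
\end{equation}

The next lemma is known (see \cite{DHL}). We include its short proof.

\begin{Lem}\label{equi}
There is $\delta\in(0,1]$ such that for every $x\in\R$ some $k\in\Z$ satisfies $|\wh\mu(x+k)|\ge\delta$.
\end{Lem}

\begin{proof}
By compactness, it is enough to show that the set
$$
Z=\{x\in\R/\Z:\wh\mu(x+k)=0\text{ for all }k\in\Z\}
$$
is empty. It is finite, because $\wh\mu$ is entire, and $0\notin Z$. Let $x\in Z$ and put $y_l=(x+l)/N$ for $l\in L$. These are distinct preimages of $x$ under multiplication by $N$ on $\R/\Z$. By \eqref{had}, $\sum_l|m_D(y_l)|^2=1$. By \eqref{mask}, $y_l\in Z$ whenever $m_D(y_l)\ne0$.

So every point of $Z$ has a preimage in $Z$, and by finiteness it has exactly one. This preimage $y$ satisfies $|m_D(y)|=1$. Hence $y=0$ in $\R/\Z$, a contradiction.
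\end{proof}

Fix a sequence $(\xi_j)$ adapted to $\mu$, with limit $\gamma$. We say that a finite set is {\it chosen freely} if its points are chosen one at a time, and each may be taken to be any sufficiently late term of a sequence $\lambda_0+\xi_j$. The integer $\lambda_0$ and the number of points may depend on the earlier choices. Later we use this freedom to control the other measures.

\begin{Lem}\label{ext}
Let $B$ be extendable, let $\mathcal F\subset L^2(\mu)$ be finite, and let $\eta>0$. Then a finite set $Y\subset\Z\setminus B$ can be chosen freely so that $B\cup Y$ is extendable and $\dist(f,[B\cup Y])<\eta$ for all $f\in\mathcal F$.
\end{Lem}

\begin{proof}
Put $\delta'=\delta|\gamma|/2$. It suffices to reduce the distance from a single $f$ by the factor $(1-\delta'^2/4)^{1/2}$, since this step can be repeated. Let $g=f-P_{[B]}f$. Choose $n$ so large that $B$ lies in a full set $S$ of level $n$, that $|\wh\mu(b/N^n)|\ge\delta'$ for $b\in B$, and that $\|g-\mathbb E_ng\|\le\delta'\|g\|/4$.

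By Lemma \ref{equi}, each point of $S\setminus B$ is congruent modulo $N^n$ to some $\lambda_0$ with $|\wh\mu(\lambda_0/N^n)|\ge\delta$. Since $\mathbb E_n$ has finite rank, \eqref{En} gives
$$
\big|\wh\mu\big((\lambda_0+\xi_j)/N^n\big)\big|=\|\mathbb E_ne_{\lambda_0+\xi_j}\|\to|\gamma|\,\|\mathbb E_ne_{\lambda_0}\|\ge2\delta'.
$$
Replace the point by $\lambda_0+\xi_j$, with $j$ large. The resulting set $S'\supset B$ is full of level $n$, and $|\wh\mu(\lambda/N^n)|\ge\delta'$ for all $\lambda\in S'$.

We now use the step function estimate of \cite{St,LW}. By \eqref{cyl}, a function $h=\sum_wh_w\mathbf 1_{K_w}$ of level $n$, with $h_w\in\C$, satisfies
$$
\|P_{[S']}h\|^2=\sum_{\lambda\in S'}|\wh\mu(\lambda/N^n)|^2\,\Big|M^{-n}\sum_wh_we^{-2\pi i\lambda x_w}\Big|^2\ge\delta'^2\|h\|^2.
$$
Hence $\|P_{[S']}g\|\ge\delta'\|\mathbb E_ng\|-\|g-\mathbb E_ng\|\ge\delta'\|g\|/2$, as required.
\end{proof}

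In an orthonormal basis, the coefficients of the function $1$ have norm one. The next lemma is the main step. It shows that this norm can be made small by exchanging finitely many frequencies for the same number of new ones.

\begin{Lem}\label{gadget}
For every $\kappa>0$ there are finite sets $F,G\subset\Z$ of equal size, with $F$ extendable, and a vector $y\in\C^G$ such that:
\begin{enumerate}
\item the matrix $R=[\langle e_g,e_l\rangle]_{l\in F,\,g\in G}$ is invertible;
\item $1-\sum_gy_ge_g$ is orthogonal to $[F]$;
\item $\|y\|\le\kappa$ and $\|1-\sum_gy_ge_g\|\le\kappa$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose an integer $k$ such that $\alpha=\wh\mu(k)$ satisfies $0<|\alpha|<1$. Apply Lemma \ref{ext} to $B=\{k\}$ and $f=1$. Since $1\notin[B]$, we find $k'\ne k$ such that $\{k,k'\}$ is extendable and $\alpha'=\wh\mu(k')\ne0$. Note that $\wh\mu(k'-k)=0$.

Let $q$ be large and put $p=\lfloor q|\alpha|^2\rfloor$, so that $0<p<q$. The vectors in $\{0,1\}^q$ with exactly $p$ ones span $\R^q$. So there is an invertible $q\times q$ matrix $X$ of zeros and ones with all row sums equal to $p$. Put $k_{ij}=k$ if $X_{ij}=1$, and $k_{ij}=k'$ otherwise. For a large integer $m$, define
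$$
g_j=N^{jm}k,\qquad l_i=\sum_{j=1}^qN^{jm}k_{ij}\qquad(1\le i,j\le q).
$$
Let $G=\{g_j\}$ and $F=\{l_i\}$. Once $\{k,k'\}$ has level $m$, the $l_i$ are distinct, and $F$ is extendable by repeated use of \eqref{comp}.

For integers $h$ and $z$, \eqref{fact} gives $\wh\mu(h+N^mz)=\wh{\mu^{(m)}}(h)\,\wh\mu(z+h/N^m)$. For fixed $h$, this is $\wh\mu(h)\wh\mu(z)+o(1)$ as $m\to\infty$, uniformly in $z$, because $\wh\mu$ is uniformly continuous. By induction,
$$
\wh\mu\Big(\sum_{j=1}^qN^{jm}h_j\Big)\to\prod_{j=1}^q\wh\mu(h_j)
$$
for all fixed integers $h_1,\dots,h_q$. Put $\beta=\alpha^p\alpha'^{\,q-p}\ne0$. As $m\to\infty$, we obtain
$$
\langle1,e_{l_i}\rangle\to\beta,\qquad\langle e_{g_j},e_{l_i}\rangle=\wh\mu(l_i-g_j)\to\frac\beta\alpha X_{ij},\qquad\langle e_{g_j},e_{g_{j'}}\rangle\to|\alpha|^2\quad(j\ne j').
$$
Also $\langle1,e_{g_j}\rangle=\alpha$.

Thus $R$ is invertible for large $m$. Let $y$ solve $Ry=(\langle1,e_{l_i}\rangle)_i$, which is condition (2). All row sums of $X$ equal $p$, so every coordinate of $y$ tends to $\alpha/p$. Therefore
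$$
\|y\|^2\to\frac{q|\alpha|^2}{p^2},\qquad\Big\|1-\sum_gy_ge_g\Big\|^2\to\Big(1-\frac{q|\alpha|^2}p\Big)^2+\frac{q|\alpha|^2(1-|\alpha|^2)}{p^2}.
$$
Both limits tend to $0$ as $q\to\infty$. So (3) holds if first $q$ and then $m$ is taken large.
\end{proof}

\begin{Prop}\label{block}
For every $\theta>0$ there is a constant $C$, depending only on $\mu$, $\gamma$ and $\theta$, with the following property. Let $B$ be extendable, let $\mathcal F\subset L^2(\mu)$ be finite, and let $\eta>0$. Then there are a freely chosen finite set $\Lambda'$, a set $B'\subset\Z\setminus B$ with $B\cup B'$ extendable, and a subspace $W$ of $V=[B']$ such that:
\begin{enumerate}
\item $\sum_{\lambda\in\Lambda'}\|e_\lambda-P_Ve_\lambda\|^2<\eta^2$;
\item $Ax=\sum_{\lambda\in\Lambda'}x_\lambda P_Ve_\lambda$ is an isomorphism of $\C^{\Lambda'}$ onto $V$, with $\|A\|,\|A^{-1}\|\le C$;
\item $\|A^{-1}w\|\le\theta\|w\|$ for $w\in W$;
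\item $\dist(f,[B]\oplus W)<\eta$ for $f\in\mathcal F$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $F,G,R,y$ from Lemma \ref{gadget} with $\kappa=\theta|\gamma|/20$, and let $q=\#G$. These data do not depend on $B$, $\mathcal F$ or $\eta$.

\smallskip
{\it Step 1: the vectors to be reproduced.} By Lemma \ref{ext}, there is $T\subset\Z\setminus B$ such that $B\cup T$ has some level $n$ and $\dist(f,[B\cup T])<\eta/2$ for $f\in\mathcal F$. The set $T$ is auxiliary, and its points are not used as frequencies. For $t\in T$, let $H_t$ be the span of $E(t+N^n\Z)$. By \eqref{fact}, these spaces are orthogonal to each other and to $[B]$. By Lemma \ref{int}(a),
\begin{equation}\label{iso}
\langle e_{t+N^nk},e_{t+N^nk'}\rangle=\langle e_k,e_{k'}\rangle,\qquad k,k'\in\Z.
\end{equation}
Put $F^*=\bigcup_{t\in T}(t+N^nF)$. By \eqref{comp}, $B\cup F^*$ is extendable.

\smallskip
{\it Step 2: the exchange.} For $t\in T$ and $g\in G$, choose successively
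$$
\lambda_{t,g}=t+N^ng+\xi_j,
$$
each time with a new large $j$. Then $e_{\lambda_{t,g}}\in H_t$, and
$$
e_{\lambda_{t,g}}=\gamma e_{t+N^ng}+u_{t,g},
$$
where $\|u_{t,g}\|\le2$ and $u_{t,g}$ is a late term of a weakly null sequence. By Lemma \ref{bessel}, we may assume that $\|\sum_gx_gu_{t,g}\|\le3\|x\|$.

By \eqref{iso}, the matrix
$$
R_t=\big[\langle e_{\lambda_{t,g}},e_{t+N^nl}\rangle\big]_{l\in F,\,g\in G}
$$
is as close to $\gamma R$ as we wish. Put $y_t=R_t^{-1}Ry$, so that $\gamma y_t$ is as close to $y$ as we wish. We may therefore assume that
$$
\|R_t^{-1}\|\le\frac{2\|R^{-1}\|}{|\gamma|},\qquad\|y_t\|\le\frac{2\kappa}{|\gamma|},\qquad\Big\|1-\sum_g\gamma y_{t,g}e_g\Big\|\le2\kappa.
$$
Define
$$
v_t=e_t-\sum_gy_{t,g}e_{\lambda_{t,g}}\in H_t.
$$
By \eqref{iso} and Lemma \ref{gadget}(2), the vector $(\langle e_t,e_{t+N^nl}\rangle)_{l\in F}$ equals $Ry=R_ty_t$. So $v_t$ is orthogonal to $[t+N^nF]$, and hence to $[F^*]$. Using \eqref{iso} again, $\|v_t\|\le2\kappa+3\|y_t\|\le8\kappa/|\gamma|$. Thus
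\begin{equation}\label{small}
\|y_t\|^2+\|v_t\|^2\le68\kappa^2/|\gamma|^2\le\theta^2/4.
\end{equation}

\smallskip
{\it Step 3: completing the level.} Let $\eta'>0$. By Lemma \ref{ext}, choose $Y$ freely so that $B\cup F^*\cup Y$ is extendable and all the vectors $e_t$ and $e_{\lambda_{t,g}}$ lie within $\eta'$ of its span. Put
$$
B'=F^*\cup Y,\qquad\Lambda'=\{\lambda_{t,g}\}\cup Y,\qquad V=[B'],\qquad W=P_V[T].
$$
The vectors $e_t$ and $e_{\lambda_{t,g}}$ are orthogonal to $[B]$, so they lie within $\eta'$ of $V$. They were fixed before $\eta'$ was chosen. Hence, for small $\eta'$, properties (1) and (4) hold, and $\|P_Vh\|\ge\|h\|/2$ for $h\in[T]$.

In the orthonormal basis $E(F^*)\cup E(Y)$ of $V$, the map $A$ has the form
$$
A=\begin{pmatrix}\bigoplus_tR_t&0\\ Z&I\end{pmatrix}.
$$
The first block column has norm at most $\sqrt q$, because each $t$ contributes $q$ unit vectors and the spaces $H_t$ are orthogonal. So $A$ is invertible; in particular, the listed points of $\Lambda'$ are distinct. Moreover,
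$$
\|A\|\le1+\sqrt q,\qquad\|A^{-1}\|\le1+2(1+\sqrt q)\|R^{-1}\|/|\gamma|.
$$
This proves (2).

Finally, let $w=P_V\sum_tx_te_t\in W$. Then
$$
w=\sum_{t,g}x_ty_{t,g}P_Ve_{\lambda_{t,g}}+P_V\sum_tx_tv_t.
$$
The last term is orthogonal to $[F^*]$, so it lies in $[Y]$. The $v_t$ are mutually orthogonal. Hence \eqref{small} gives
$$
\|A^{-1}w\|^2\le\sum_t|x_t|^2\big(\|y_t\|^2+\|v_t\|^2\big)\le\frac{\theta^2}4\|x\|^2\le\theta^2\|w\|^2,
$$
which is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
(a) Let $\mathcal A,\mathcal U,\mathcal Z:\ell^2(\Lambda)\to L^2(\sigma)$ send the $\lambda$-th unit vector to $a_\lambda$, $u_\lambda$ and $z_\lambda$, respectively. The operator $\mathcal A=\bigoplus_nA_n$ is an isomorphism. Its inverse has norm at most $C$, and norm at most $\theta$ on $W$. Hence $\|\mathcal A^{-1}\mathcal U\|\le1/2$ and $\|\mathcal A^{-1}\mathcal Z\|<1/2$. So $\mathcal A+\mathcal U+\mathcal Z$ is an isomorphism.

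\smallskip
(b) Let $\sigma=\mu_1+\dots+\mu_r$. By Proposition \ref{kill}, $L^2(\sigma)=\bigoplus_iL^2(\mu_i)$. We apply Proposition \ref{block} to $\mu_i$ in the coordinate in which it is normalized, with the adapted sequence of Proposition \ref{kill}. Returning to the original coordinate rescales the frequencies and multiplies the exponentials by unimodular constants. This affects neither the conclusions of Proposition \ref{block} nor weak convergence to zero.

Put $\theta=1/(2\sqrt r)$. Let $C$ be the largest of the $r$ constants given by Proposition \ref{block}, and put $\epsilon=1/(7rC)$. Fix a dense sequence in each $L^2(\mu_i)$.

We proceed in stages $n=1,2,\dots$, treating the index $i\equiv n\pmod r$ at stage $n$. The frequencies are numbered $\lambda_1,\lambda_2,\dots$ in the order in which they are chosen. If $\lambda$ is chosen for the index $i$, we write $e_\lambda=e_\lambda^\circ+e'_\lambda$, where $e^\circ_\lambda$ is the component in $L^2(\mu_i)$.

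Suppose that $k(n)$ frequencies have been chosen before stage $n$. We apply Proposition \ref{block} to $\mu_i$ with the following data.
\begin{itemize}
\item $B$ is the union of the sets $B'$ from the earlier stages with index $i$.
\item $\mathcal F$ consists of the first $n$ terms of the dense sequence in $L^2(\mu_i)$, and of the $L^2(\mu_i)$-components of $e'_{\lambda_k}$ for $k\le k(n)$.
\item $\eta=\eta_n=\epsilon2^{-n-k(n)}$.
\end{itemize}
Denote the resulting $\Lambda',V,W$ by $\Lambda_n,V_n,W_n$. Each new frequency $\lambda_k$ is a late term of a sequence along which $|\lambda|\to\infty$ and $e'_\lambda\to0$ weakly. So we can require that it differs from all earlier frequencies, and that
\begin{equation}\label{fresh}
|\langle e'_{\lambda_k},e'_{\lambda_l}\rangle|\le2^{-k-l}\quad(l<k),\qquad\|P_{V_1\oplus\dots\oplus V_{n-1}}e'_{\lambda_k}\|\le\epsilon2^{-k}.
\end{equation}

We check Definition \ref{tower}. The spaces $V_n$ are mutually orthogonal. They span $L^2(\sigma)$ by Proposition \ref{block}(4). With $W=\bigoplus_nW_n$, define for $\lambda\in\Lambda_n$
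$$
a_\lambda=P_{V_n}e^\circ_\lambda,\qquad u_\lambda=P_We'_\lambda,\qquad z_\lambda=(e^\circ_\lambda-a_\lambda)+(e'_\lambda-u_\lambda).
$$
Condition (1) follows from Proposition \ref{block}(2) and (3). Since $\|e'_\lambda\|^2=r-1$, Lemma \ref{bessel} and \eqref{fresh} give $\|\sum x_\lambda u_\lambda\|\le\sqrt r\,\|x\|$. This is condition (2).

For condition (3), let $\lambda_k\in\Lambda_n$ be chosen for the index $i$. Let $f$ be the component of $e'_{\lambda_k}$ in $L^2(\mu_j)$, where $j\ne i$. Let $m$ be the first stage after $n$ with index $j$, and let $B$ be the set used at that stage. Then $[B]\subset V_1\oplus\dots\oplus V_{n-1}$ and $\eta_m\le\epsilon2^{-k}$. By Proposition \ref{block}(4) and \eqref{fresh},
$$
\dist(f,W_m)\le\eta_m+\|P_{[B]}f\|\le2\epsilon2^{-k}.
$$
Summing over $j$ gives $\|e'_{\lambda_k}-u_{\lambda_k}\|\le2r\epsilon2^{-k}$. Together with Proposition \ref{block}(1), this yields
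$$
\Big(\sum_{\lambda}\|z_\lambda\|^2\Big)^{1/2}\le\Big(\sum_n\eta_n^2\Big)^{1/2}+2r\epsilon\le3r\epsilon<\frac1{2C}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The summands have different dimensions, so they are mutually singular. Changing the weights $p_i$ multiplies $\sigma$ by a function bounded above and away from zero, which preserves frames and Riesz bases. So we may assume that all $p_i=1$. We have
$$
|\wh\rho_b(\xi)|=\prod_{n\ge1}|\cos(\pi\xi/b^n)|,
$$
and translations do not change this modulus. Clearly (2) implies (1).

Assume (1). Then every partial sum is frame spectral. By \cite[Theorem 1.1]{DLT}, $\mu_{b,\{0,2\}}$ has no Fourier frame when $b>1$ is odd. This measure is a dilate of $\rho_b$, so all $b_i$ are even. If $b_j$ is a power of $b_i$ with $j\ne i$, then $|\wh\rho_{b_i}|\le|\wh\rho_{b_j}|$ and $\dim\rho_{b_i}>\dim\rho_{b_j}$. This contradicts Proposition \ref{no}. So (3) holds.

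Assume (3). Each $\rho_{b_i}$ is Hadamard, with $L=\{0,b_i/2\}$. Suppose that $i\ne j$ and that $b_i,b_j$ are not independent. Then $b_i=a^u$ and $b_j=a^v$ for an even integer $a$, and $u$ does not divide $v$. Take the integer $\xi=b_j/2$. Then $\wh\rho_{b_j}(\xi)=0$, while
$$
|\wh\rho_{b_i}(\xi)|=\prod_{n\ge1}|\cos(\pi a^{v-un}/2)|>0,
$$
because $a^{v-un}$ is never an odd integer. By Lemma \ref{int}(a), condition \eqref{sep} holds. Theorem \ref{thB} now gives (2).
\end{proof}

\begin{Rem}
Suppose that $\mu_i$ and $\mu_j$ are images of normalized measures under affine maps whose slopes have an irrational ratio. Then \eqref{sep} holds, by Lemma \ref{int}. So for any two Hadamard Cantor measures, and for all but countably many dilations of one of them, the sum has a Riesz basis of exponentials.

We do not know whether a Riesz basis must exist when two Hadamard Cantor measures satisfy the criterion of Theorem \ref{thA}(b) but \eqref{sep} fails.
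\end{Rem}

\section{Appendix: Orthonormal bases}

Our theorems hold for all translations of the summands. The corresponding statement for orthonormal bases is false.

\begin{Prop}
Let $\mu$ and $\nu$ be Cantor measures of different dimensions, and let $0<p<1$. Then $\sigma_t=p\mu+(1-p)\,\delta_t*\nu$ is spectral for at most countably many $t\in\R$.
\end{Prop}

\begin{proof}
The function $p^2|\wh\mu|^2-(1-p)^2|\wh\nu|^2$ is real analytic. It is not identically zero, because the integrals in \eqref{energy} grow at different rates for $\mu$ and $\nu$. So its zero set $Z$ is countable. Every real zero of $\wh\sigma_t$ lies in $Z\setminus\{0\}$. For each $\xi\in Z\setminus\{0\}$ with $\wh\mu(\xi)\ne0$, the equation
$$
p\,\wh\mu(\xi)+(1-p)e^{-2\pi it\xi}\,\wh\nu(\xi)=0
$$
has countably many solutions $t$. Hence, for all $t$ outside a countable set, every real zero of $\wh\sigma_t$ is a zero of $\wh\mu$.

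Fix such a $t$, and suppose that $E(\Lambda)$ is an orthonormal basis for $L^2(\sigma_t)$. Then $E(\Lambda)$ is also orthonormal in $L^2(\mu)$. Let $f$ equal $1$ almost everywhere for $\mu$, and $0$ almost everywhere for $\delta_t*\nu$. Parseval's identity in $L^2(\sigma_t)$ and Bessel's inequality in $L^2(\mu)$ give
$$
p=\|f\|^2_{L^2(\sigma_t)}=\sum_{\lambda\in\Lambda}p^2|\wh\mu(\lambda)|^2\le p^2,
$$
which is impossible.
\end{proof}

\end{document}
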